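\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Companions from a single fiber]{Existence of companions of lisse sheaves on arithmetic schemes from a single fiber}
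\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a geometrically irreducible $\ell$-adic sheaf on a smooth variety over any number field, with Frobenius eigenvalues of bounded degree. We show that if one sufficiently general fiber has an $\ell'$-adic companion, then so does the sheaf, on a finite \'etale cover and over a density one set of primes. No rigidity, self-duality, residual or Hodge-theoretic hypothesis is needed. We also give a criterion for the existence of a companion at all closed points, and use it to extend a theorem of Shimizu to regular schemes and to sheaves without self-duality.
\end{abstract}

\maketitle

\section{Introduction}

Deligne predicted in \cite{De1} that $\ell$-adic sheaves on a variety over a finite field belong to compatible systems. For smooth varieties this is a theorem of Lafforgue, Deligne and Drinfeld \cite{La,De2,Dr}. This paper concerns the analogous problem for flat schemes over $\Z$.

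Fix primes $\ell,\ell'$, possibly equal, and a field isomorphism $\iota\colon\Qb_\ell\to\Qb_{\ell'}$. Let $X$ be an irreducible regular scheme, flat and of finite type over $\Z[1/\ell]$, and let $\cE$ be a lisse $\Qb_\ell$-sheaf of rank $r$ on $X$, with representation $\rho$. For a closed point $y$ put $f_y(t)=\det(1-t\Frob_y,\cE)$. A \emph{companion} of $\cE$ is a lisse $\Qb_{\ell'}$-sheaf on $X[1/\ell']$ whose Frobenius polynomials are the $\iota f_y$. We say that $\cE$ has \emph{bounded degree} if the roots of the $f_y$ are algebraic of bounded degree over $\Q$. This holds if all $f_y$ have coefficients in one number field.

\begin{conj}[{\cite[Conjecture 1.2]{Sh}}]\label{conj}
If $\cE$ is irreducible and de Rham, and all $f_y$ have coefficients in one number field, then $\cE$ has a companion.
\end{conj}

Shimizu \cite[Theorems 1.3 and 4.1]{Sh} constructed companions for smooth $X$ over a totally real field, with real points, when the fibers of $\cE$ at totally real points satisfy the hypotheses of the potential automorphy theorem of \cite{BLGGT}. He also treated polarizable sheaves over CM fields. Other known results rest on rank two or on rigidity. In rank two, with infinite monodromy at a cusp, \cite{ST,KYZ} construct abelian schemes. Klevdal and Patrikis \cite{KP} prove compatibility on Shimura varieties from superrigidity and special points. Krishnamoorthy and Lam \cite{KL} show, for cohomologically rigid sheaves, that boundedness of the trace field spreads from one fiber.

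Our first result says that the existence of a companion spreads from one fiber, with no such assumptions. Let $K$ be the field of constants of $X$. A sheaf on the generic fiber $X_K$ will always mean a lisse sheaf that extends to some model. A $\Qb_{\ell'}$-sheaf on $X_K$ is a \emph{weak companion} of $\cE$ if, for all primes $v$ of $K$ in a set of Dirichlet density one, it has polynomial $\iota f_y$ at every closed point $y$ of the reduction $X_v$. A \emph{potential companion} is a weak companion of the pullback of $\cE$ to a connected finite \'etale cover of $X_K$, densities being taken in the field of constants of the cover. These notions apply in particular to the Galois representation $\rho_x$ at a point $x$ with values in a number field.

\begin{thm}\label{thm:one}
Let $K$ be any number field. Suppose that $\cE$ has bounded degree and is irreducible on $X_{\overline K}$.
\begin{enumerate}
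\item[(i)] There is a connected finite \'etale cover $Y\to X_K$ such that, for every closed point $x$ of $X_K$ that is inert in $Y$, the sheaf $\cE$ has a potential companion if and only if $\rho_x$ has one.
\item[(ii)] If $X_K$ is a curve and $\rho_x$ has a weak companion for infinitely many closed points $x$ of bounded degree, then $\cE$ has a potential companion.
\end{enumerate}
\end{thm}

Inert points exist by Hilbert irreducibility. Thus if a single inert fiber is a cohomology group of a smooth projective variety, or is potentially attached to a regular algebraic cusp form over a CM field, then $\cE$ and all its other fibers have potential companions.

The second result gives companions on $X$ itself. It needs no irreducibility.

\begin{thm}\label{thm:exact}
Suppose that $\cE$ has bounded degree and that $\ell'$ is invertible on $X$. Then $\cE$ has a companion if and only if the following holds. For every connected finite \'etale cover $Y\to X_K$, every $p$-adic field $k$ and every nonempty open $\Omega\subset X(\cO_k)$, there are a number field $L$ dense in $k$ and a point $x\in X(L)\cap\Omega$, inert in $Y$, such that $\rho_x$ has a weak companion that is unramified and compatible with $\rho_x$ at the place defined by $k$.
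\end{thm}

To state our application, let $k_v/K_v$ be finite Galois and let $\Omega_v\subset X_K(k_v)$ be nonempty, open and Galois stable. A point $x\in X_K(L)$ has \emph{type} $(k_v,\Omega_v)$ if $L\otimes_Kk_v$ is a product of copies of $k_v$ and every $K$-embedding $L\to k_v$ sends $x$ into $\Omega_v$.

\begin{thm}\label{thm:main}
Let $K$ be totally real and let $\cE$ have bounded degree. Fix a pair $(k_v,\Omega_v)$ for each $v\mid\ell$, and call a point admissible if it has all these types. Then $\cE$ has a companion in each of the following two cases.
\begin{enumerate}
\item[(A)]
\begin{enumerate}
\item[(1)] For every admissible $x$ over a totally real field, $\rho_x$ is potentially diagonalizable with distinct Hodge--Tate numbers above $\ell$.
\item[(2)] $\rho$ is symplectic (resp.\ orthogonal) with a multiplier, and above each real place of $K$ there is a real point of $X_K$ whose complex conjugation has multiplier $-1$ (resp.\ $1$).
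\item[(3)] $\overline\rho|_{\pi_1(X[\zeta_\ell])}$ is absolutely irreducible, and $\ell\ge2(r+1)$.
\end{enumerate}
\item[(B)]
\begin{enumerate}
\item[(1)] For every admissible $x$ over an imaginary CM field, $\rho_x$ is potentially semistable and ordinary with regular weights above $\ell$.
\item[(2)] $\ell>r\ge2$, the group $\overline\rho(\pi_1(X[\zeta_\ell]))$ is absolutely irreducible and enormous, some element of $\pi_1(X)\smallsetminus\pi_1(X[\zeta_\ell])$ has scalar image under $\overline\rho$, and $\overline\rho_x$ is decomposed generic for some closed point $x$ of $X_K$.
\item[(3)] For no closed point $y$ do two roots of $f_y$ have ratio $\#k(y)$.
\end{enumerate}
\end{enumerate}
\end{thm}

The terms in (B2) are those of \cite{ACC}. Condition (B3) holds for pure sheaves, and by \cite{La} it holds on almost all $X_v$ if $\cE$ is geometrically irreducible. Case (A) contains \cite[Theorems 1.3 and 4.1]{Sh}. It allows regular schemes, as Conjecture~\ref{conj} does, and constrains only an arbitrarily small $\ell$-adic open set of points. Case (B) requires neither self-duality nor real points.

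These results fall short of the statement one would like, namely that a companion of an arbitrary fiber extends to a companion on $X$. In Theorem~\ref{thm:one} the point must be general, in a sense that depends on $\iota$, and we lose a finite cover and a density zero set of primes. The cover enters because a fiber cannot detect twists by finite order characters that are trivial at $x$. We do not prove Conjecture~\ref{conj} in general.

Here is the idea behind Theorem~\ref{thm:one}. As in \cite{EG,dJE}, the companion of $\cE|_{X_v}$ lifts to a representation $\sigma_v$ of $\pi_1(X_{\overline K})$. Without rigidity, nothing obviously relates the $\sigma_v$ for different $v$. Let $V$ be a companion of $\rho_x$. For general $x$ there are many Galois elements that act trivially on $V$ and by inner automorphisms on the pro-$\ell'$ geometric fundamental group. Multiplying a Frobenius element by these leaves its eigenvalues on $V$ unchanged, but moves its eigenvalues on $\sigma_v$ unless $\sigma_v$ lies in a fixed finite list. To turn this into a density statement, we prove that almost every Galois element, for Haar measure, fixes only finitely many irreducible representations of the relevant kind.

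This finiteness theorem is the subject of Section~\ref{sec:fixed}. Section~\ref{sec:one} proves Theorem~\ref{thm:one}. Section~\ref{sec:main} proves the other two theorems by refining the method of Wiesend and Drinfeld \cite{Dr}, in the form given to it in \cite{Sh}.

\medskip
\textbf{Notation.} Schemes are separated, except that Theorem~\ref{thm:main} holds without this assumption. A \emph{cover} is connected, finite and \'etale. A point $x\in X(L)$ is \emph{inert} in $Y$ if $\Spec L\times_XY$ is connected. We write $G_L$ for the absolute Galois group and $x_*\colon G_L\to\pi_1(X_K)$ for the map given by $x$ and a choice of path. A profinite group is \emph{almost pro-$\ell$} if it has an open pro-$\ell$ subgroup. Haar probability measures are denoted by $\mu$.

\section{Finiteness of fixed representations via Weierstrass preparation}\label{sec:fixed}

This section involves one prime $\ell$; it will be applied with $\ell'$. Let $M/\Q_\ell$ be finite, with ring of integers $\cO$. Let $\Delta$ be a pro-$\ell$ group with generators $\delta_1,\dots,\delta_m$. Then $\Aut(\Delta)$ is almost pro-$\ell$ \cite[Chapter 5]{DDMS}. Let $\cI$ be the set of continuous homomorphisms $\sigma\colon\Delta\to\SL_s(\Zb_\ell)$, $s\le r$, that are trivial modulo $\ell^2$ and irreducible over $\Qb_\ell$. An automorphism $g$ \emph{fixes} $\sigma$ if $\sigma\circ g\cong\sigma$ over $\Qb_\ell$.

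\begin{thm}\label{thm:fixed}
Let $\Gamma\subset\Aut(\Delta)$ be a closed subgroup containing $\Inn\Delta$. Suppose that each element of a dense subset of $\Gamma$ fixes only finitely many isomorphism classes in $\cI$.
\begin{enumerate}
\item[(i)] Almost every $g\in\Gamma$ fixes only finitely many classes in $\cI$.
\item[(ii)] Let $\cA$ be a finite set of classes, and let $\cI'$ consist of the $\sigma\in\cI$ with entries in $\cO$ whose class is not in $\cA$. For each $\epsilon>0$ there are a compact set $C\subset\cI'$ and a closed union $T\subset\Gamma$ of cosets of $\Inn\Delta$, with $\mu(T)<\epsilon$, such that every $\sigma\in\cI'$ fixed by an element of $\Gamma\smallsetminus T$ lies in $C$.
\end{enumerate}
\end{thm}

The group $\Gamma$ need not be a Lie group, so we first develop a little analysis on it.

\begin{lem}\label{lem:zero}\hfill
\begin{enumerate}
\item[(i)] Let $P$ be a pro-$\ell$ group and $f$ a continuous map from $P$ to an $M$-Banach space $W$. Suppose that for all $g,\gamma\in P$ the map $t\mapsto f(g\gamma^t)$ on $\Z_\ell$ is given by a series in $W\langle t\rangle$. Then either $f=0$ or the zero set of $f$ is null.
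\item[(ii)] Let $P\subset\GL_n(\cO)$ be a closed subgroup that is trivial modulo $\ell^2$. Its Zariski closure is connected, and every proper Zariski closed subset of the closure meets $P$ in a null set.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $Z$ be the zero set, and put $Z_\gamma=\{g:g\gamma^{\Z_\ell}\subset Z\}\subset Z$. For $g\notin Z_\gamma$, Strassman's theorem shows that $g\gamma^t\in Z$ for only finitely many $t$. By Fubini's theorem, $\mu(Z)=\mu(Z_\gamma)$. Hence the indicator function of $Z$ is invariant in $L^2(P)$ under every right translation, so it is constant almost everywhere. A closed set of full measure is all of $P$.

(ii) As $\gamma^t=\exp(t\log\gamma)$, part (i) applies to polynomials in the matrix entries. This gives the second claim. The first follows, since the identity component meets $P$ in an open subgroup.
\end{proof}

\begin{defn}
Let $U\subset\Gamma$ be open. A map $f\colon U\to W$ is \emph{analytic} if for all $g_0\in U$ and $\epsilon>0$ there is an open pro-$\ell$ subgroup $P$, with $g_0P\subset U$, such that for all $g\in g_0P$ and $\gamma\in P$ the map $t\mapsto f(g\gamma^t)-f(g_0)$ is given by a series in $W\langle t\rangle$ of Gauss norm at most $\epsilon$. A subset of $U\times\Zb_\ell^N$ is \emph{constructible} if it is a finite Boolean combination of sets $\{(g,z):f(g)(z)=0\}$, with $f\colon U\to M\langle z_1,\dots,z_N\rangle$ analytic.
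\end{defn}

Sums, products and continuous linear maps preserve analyticity. By Lemma~\ref{lem:zero}, the zero set of an analytic map has null boundary. The next proof uses the elimination technique of Denef and van den Dries \cite{DvdD}.

\begin{lem}\label{lem:proj}
The projection to $U$ of a constructible subset of $U\times\Zb_\ell^N$ has null boundary.
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=0$ having just been noted. It suffices to treat a set $\{f_1=\dots=f_k=0,\ f_0\ne0\}$. The claim is local on $U$, and we may discard a closed null set. So we may assume that each map $f_i\colon U\to M\langle z\rangle$ is either identically zero or nowhere zero. If $f_0=0$, the projection is empty. Otherwise omit the equations that are identically zero. If none remains, the projection is $U$.

In the remaining case fix $g_0\in U$. After scaling and a substitution $z_j\mapsto z_j+z_N^{c_j}$ for $j<N$, all the $f_i(g_0)$ have norm one and are $z_N$-distinguished \cite[5.2.4]{BGR}. For $g$ near $g_0$ and $\gamma$ near $1$, the series $f_i(g\gamma^t)\in M\langle t,z\rangle$ is congruent to $f_i(g_0)$ modulo any prescribed $\ell^n$. Apply Weierstrass preparation in $M\langle t,z\rangle$. By uniqueness, it commutes with specializing $t$ and with reduction modulo $\ell^n$. Hence the Weierstrass polynomial of $f_i(g)$ has coefficients that are analytic near $g_0$, with values in $\cO\langle z_1,\dots,z_{N-1}\rangle$.

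Replace each $f_i$ by this monic polynomial. All roots of $f_1$ are integral, so we may let $z_N$ range over $\Qb_\ell$. By Chevalley's theorem, the existence of a suitable $z_N$ is a Boolean combination of polynomial equations in the coefficients. Thus the projection to $U\times\Zb_\ell^{N-1}$ is constructible near $g_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We may treat each dimension $s$ separately. Let $Z_1,\dots,Z_m$ be $s\times s$ matrices of variables. The rule $\delta_i\mapsto1+\ell^2Z_i$ defines a continuous representation of the free pro-$\ell$ group over $\cO\langle Z\rangle$, because modulo each $\ell^n$ these matrices generate a finite $\ell$-group. Let $R$ be the quotient of $M\langle Z\rangle$ by the ideal that imposes the relations of $\Delta$, and let $R_0$ be the image of $\cO\langle Z\rangle$. We obtain $u\colon\Delta\to1+\ell^2M_s(R_0)$. Its specializations at the $\Qb_\ell$-points of the affinoid algebra $R$ are exactly the continuous representations that are trivial modulo $\ell^2$.

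The group $\Gamma$ acts on $R_0$ by the rule $g_*\circ u=u\circ g$. For each $n$ we have $\gamma_*\equiv1\bmod\ell^n$ for all $\gamma$ in an open pro-$\ell$ subgroup. If $n\ge2$, then
\[
(\gamma^t)_*=\sum_{k\ge0}\binom tk(\gamma_*-1)^k
\]
is a restricted power series in $t$, congruent to $1$ modulo $\ell^{n-1}$. (This is the interpolation of \cite{Po}; compare the dynamics on deformation spaces in \cite{Li}.) So $g\mapsto g_*h$ is analytic for each $h\in R$. Composing with a continuous linear section $R\to M\langle Z\rangle$, we see that for $\delta\in\Delta$ the function $(g,\sigma)\mapsto\tr\sigma(g\delta)$ is given by an analytic map $\Gamma\to M\langle Z\rangle$.

Let $\Lambda$ be the set of words of length at most $2s^2$ in the $\delta_i$. For two representations of dimension $s$, the image of $\Lambda$ under their sum spans the same algebra as the image of $\Delta$. Hence the class of $\sigma\in\cI$ is determined by its traces on $\Lambda$. Moreover, $\sigma$ is irreducible if and only if one of the Gram determinants $\det(\tr\sigma(w_aw_b))_{1\le a,b\le s^2}$, $w_a\in\Lambda$, is nonzero. Therefore $\{(g,\sigma):\sigma\in\cI,\ g\text{ fixes }\sigma\}$ is constructible.

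(i) Choose a countable dense set $\Gamma_0$ of elements that fix finitely many classes. The traces on $\Lambda$ of these classes form a countable set. Choose a countable dense set $Q\subset\Zb_\ell$ disjoint from it. For $c\in Q$ and $w\in\Lambda$, consider the set of $g$ that fix some $\sigma\in\cI$ with $\tr\sigma(w)=c$. It misses $\Gamma_0$, so it lies in its own boundary, and it is null by Lemma~\ref{lem:proj} over $M(c)$.

Let $g$ lie outside all these null sets. The $\sigma\in\cI$ fixed by $g$ form a Zariski open subset of an affinoid space. On each of its finitely many irreducible components, $\tr\sigma(w)$ either takes finitely many values or has nonzero differential at a smooth point. In the second case its image contains a disc, and so meets $Q$, which is excluded. This proves (i).

(ii) Multiplying Gram determinants by differences of traces, we find finitely many polynomials $\Psi_a$ in the traces of $\sigma$ that vanish simultaneously exactly when $\sigma$ is reducible or its class is in $\cA$. Put $\|\sigma\|=\max_a|\Psi_a(\sigma)|$. Let $T_n$ be the set of $g$ that fix some $\sigma\in\cI$ with $0<\|\sigma\|\le|\ell|^n$. The last inequality says that $\Psi_a(\sigma)=\ell^ny_a$ for some $y_a\in\Zb_\ell$. So $T_n$ has null boundary by Lemma~\ref{lem:proj}, applied over a finite extension of $M$. The sets $T_n$ decrease, and their intersection is null by (i). For large $n$, take $T=\overline{T_n}$ and $C=\{\sigma\in\cI':\|\sigma\|\ge|\ell|^n\}$.
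\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

Put $\pi=\pi_1(X_{\overline K})$; it is topologically finitely generated. Spread out a normal crossings compactification of $X_K$. For almost all $v$, of residue characteristic $p$, specialization then identifies the prime-to-$p$ quotients of $\pi$ and of the geometric fundamental group of $X_v$, compatibly with the Galois actions \cite[Expos\'e XIII]{SGA1}.

Call a quotient of $\pi_1(X_K)$ \emph{small} if it is almost pro-$\ell'$ and factors through the fundamental group of a model. If $N\subset\pi$ is closed and characteristic with $\pi/N$ almost pro-$\ell'$, specialization shows that the image of $\pi_1(X_K)$ in $\Aut(\pi/N)$ is small. A small quotient of the fundamental group of a cover gives one of $\pi_1(X_K)$, on replacing its kernel by the normal core. Each small quotient has a \emph{Frattini cover}: a Galois cover $Y$ such that $G_L$ surjects onto the quotient whenever $x\in X(L)$ is inert in $Y$ \cite[proof of Proposition 2.17]{Dr}.

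\begin{lem}\label{lem:vertical}
Let $\cE$ have bounded degree. There is a finite extension $M/\Q_{\ell'}$, with ring of integers $\cO$, that depends only on $r$ and the degree bound and has the following properties.
\begin{enumerate}
\item[(i)] Every semisimple weak companion of a fiber can be defined over $\cO$.
\item[(ii)] For almost all $v$, if the roots of $\iota f_y$ are units for one closed point $y\in X_v$, then $\cE|_{X_v}$ has a semisimple companion $\tau_v$ defined over $\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
The roots of all $\iota f_y$ lie in one finite extension $M_0$ of $\Q_{\ell'}$. Take $[M:M_0]=r!$. Then (i) follows from Chebotarev's theorem and \cite[Lemma 2.7]{Dr}. Each irreducible constituent of $\cE|_{X_v}$ is a constant twist of a sheaf with determinant of finite order. The latter has a companion by \cite{La,De2,Dr}. The assumption at $y$ makes $\iota$ of each twisting constant a unit, so $\tau_v$ exists. It is defined over $\cO$ as in (i).
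\end{proof}

For almost all $v$ the group $\GL_r(\cO)$ has order prime to $p$. By specialization we then regard $\tau_v$ as a representation of the preimage in $\pi_1(X_K)$ of a decomposition group at $v$. In particular, we can restrict it to $\pi$.

For the rest of this section, $\cE$ is as in Theorem~\ref{thm:one}. We write $\Delta$ for the pro-$\ell'$ completion of $\pi$, and define $\cI$ as in Section~\ref{sec:fixed} with the prime $\ell'$.

\begin{lem}\label{lem:normal}
After replacing $X_K$ by a cover and $K$ by its field of constants, we have:
\begin{enumerate}
\item[(i)] $\rho=\bigoplus_i\rho_i$, with $\rho_i$ geometrically irreducible of rank $r_i$ and $\det\rho_i=\psi^{r_i}$ for one character $\psi$ of $G_K$.
\item[(ii)] For almost all $v$ such that $\iota\psi(\Frob_v)$ is a unit, $\rho_i|_{X_v}$ has a companion $\tau_{i,v}$ over $\cO$ whose restriction to $\pi$ is an element $\sigma_{i,v}$ of $\cI$.
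\item[(iii)] The image $\Pi$ of $\pi_1(X_K)$ in $\Aut(\Delta)$ satisfies the hypothesis of Theorem~\ref{thm:fixed}.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be the Zariski closure of $\rho(\pi)$. By specialization and \cite[1.3.9]{De1}, $G^0$ is semisimple. By complete reducibility and Schur's lemma, the $G$-invariants in $\mathfrak{gl}_r/\operatorname{Lie}G$ are the scalars. So the normalizer of $G$ has identity component $G^0\mathbb G_m$. Hence on some cover $X_1$ we have $\rho=\psi\otimes\rho^0$, with $\psi$ geometrically trivial and $\rho^0$ valued in $G^0$. Decomposing under $G^0$ gives (i) on $X_1$ and on all its covers.

Apply Lemma~\ref{lem:vertical} to the $\rho_i$ on $X_1$. Its unit condition holds for $v$ as in (ii), since $\rho_i\psi^{-1}$ is irreducible on $X_{1,v}$ with trivial determinant. Now pass to a cover that trivializes the finitely many homomorphisms from the geometric fundamental group of $X_1$ to $\GL_r(\cO/\ell'^2)$. Companions over finite fields preserve determinants and geometric irreducibility, the latter being detected by the $L$-function of the endomorphism sheaf. This gives (ii).

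The elements of $\pi_1(X_K)$ lying over Frobenius elements at good primes $v$ are dense. A class in $\cI$ fixed by such an element descends to a tame, geometrically irreducible sheaf on $X_v$. Up to constant twist there are finitely many of these, by Deligne's finiteness theorem \cite[Theorem 1.1]{EK}. This gives (iii).
\end{proof}

We now work on the cover of Lemma~\ref{lem:normal}. Closed subgroups $H_j$ of a second countable profinite group \emph{converge} to $H$ if, in each finite quotient, $H_j$ and $H$ have the same image for large $j$. Every sequence has a convergent subsequence. For a closed set $\cB$, approximation by open and closed sets gives
\begin{equation}\label{eq:limit}
\limsup_j\mu_{H_j}(\cB)\le\mu_H(\cB).
\end{equation}

\begin{defn}
A sequence $x_j\in X_K(L_j)$, with $[L_j:K]$ bounded, is \emph{general} if the images of the $G_{L_j}$ in $\Pi$ converge to a subgroup $\Pi_\infty$ with the following property. Put $D=\{\delta\in\Delta:\Inn\delta\in\Pi_\infty\}$. Then $(\sigma\oplus\sigma')(D)$ is Zariski dense in $(\sigma\oplus\sigma')(\Delta)$ for all $\sigma,\sigma'\in\cI$.
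\end{defn}

\begin{prop}\label{prop:key}
If $(x_j)$ is general and each $\rho_{x_j}$ has a weak companion, then $\cE$ has a potential companion.
\end{prop}

\begin{proof}
Let $V_j\colon G_{L_j}\to\GL_r(\cO)$ be weak companions, and let $H_j\subset\Pi\times\GL_r(\cO)$ be the image of $(x_{j*},V_j)$. Passing to a subsequence, assume that $H_j$ converges to $H$. Its first projection is $\Pi_\infty$. Since $\Pi/\Inn\Delta$ is a quotient of $G_K$, the images of $H_j$ and $H$ in it have bounded index.

\emph{Step 1: a finite list of representations.} By Lemma~\ref{lem:zero}(ii), the density property of $D$ passes to its open subgroups. Hence:
\begin{itemize}
\item[($*$)] Distinct classes in $\cI$ remain irreducible and distinct on every open subgroup of $D$.
\end{itemize}
Put $D_0=\{\delta\in\Delta:(\Inn\delta,1)\in H\}$. This is a normal subgroup of $D$, stable under $\Pi_\infty$. The group $D/D_0$ is a quotient of a closed subgroup of $\GL_r(\cO)$, so it is an $\ell'$-adic Lie group. Let $\cA$ be the set of classes in $\cI$ that are trivial on $D_0$.

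By ($*$), distinct members of $\cA$ give distinct irreducible traceless representations of $\operatorname{Lie}(D/D_0)$. These factor through its largest semisimple quotient and have dimension at most $r$. So $\cA$ is finite. It is stable under $\Pi_\infty\Inn\Delta$, and therefore an open subgroup $\Pi_1\subset\Pi$ fixes each member.

Choose representatives $\sigma$ for $\cA$. Each gives a continuous projective representation of $\Pi_1$. The subgroup of $\SL_s$ congruent to $1$ modulo $\ell'^2$ maps isomorphically onto an open subgroup of $\PGL_s$. After shrinking $\Pi_1$, we thus obtain representations $\tilde\sigma$ of $\Pi_1$, trivial modulo $\ell'^2$ and of determinant one, such that
\[
\tilde\sigma(g)\sigma(\delta)\tilde\sigma(g)^{-1}=\sigma(g\delta),\qquad \tilde\sigma(\Inn\delta)=\sigma(\delta)\ \text{ if }\Inn\delta\in\Pi_1 .
\]

\emph{Step 2: passage to a cover.} Choose a cover $X'$ whose fundamental group maps into $\Pi_1$. Arrange that its field of constants $K'$ contains $L_1$, and that $\det V_1=\psi'^r$ on $G_{K'}$ for a character $\psi'$ with values in $1+\ell'^2\cO$. Enlarge the $L_j$ by extensions of bounded degree so that $x_{j*}$ lands in $\pi_1(X')$ and $V_j$ is trivial modulo $\ell'^2$, and pass to a subsequence again. We keep $\Delta$ and $\Pi$. The groups $H$, $D$, $D_0$ are replaced by open subgroups. The set $\cA$ is unchanged, because members of $\cI$ have torsion-free image.

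From now on $v$ denotes a prime of $K'$. Outside a density zero set, which we discard, we have $\iota\psi(\Frob_v)^r=\psi'(\Frob_v)^r$, so the $\tau_{i,v}$ exist. Also $\det V_j=\psi'^r$ on $G_{L_j}$, as both are weak companions of $\psi^r$. Hence $\psi'=\chi\circ V_j$ there, where $\chi(B)$ is the unique $r$-th root of $\det B$ in $1+\ell'^2\cO$. The character $\chi$ is defined on a closed subgroup of $\GL_r(\cO)$, and so also on $H$.

For a set $P$ of primes of $K'$, let $d_j(P)$ be the upper Dirichlet density of the primes of $L_j$ above $P$. Call $P$ \emph{negligible} if $d_j(P)\to0$. Suppose that, up to density zero, the Frobenius classes in $H_j$ of those primes lie in a closed set $\cB$. Then $d_j(P)\le\mu_{H_j}(\cB)$ by Chebotarev's theorem.

\emph{Step 3: the set $P_1$ of $v$ with some $\sigma_{i,v}\notin\cA$ is negligible.} The condition does not depend on the place of $\overline K$ above $v$, since $\Pi_1$ preserves $\cA$. Given $\epsilon$, take $T$ and $C$ from Theorem~\ref{thm:fixed}(ii). Let $\cB$ be the set of $(g,B)\in\Pi\times\GL_r(\cO)$ for which there are $\sigma\in C$ and $A\in\GL_{\dim\sigma}(\cO)$ with
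\[
\sigma\circ g=A\sigma A^{-1},\qquad \det(t-A)\mid\det(t-B).
\]
It is closed, by compactness. Let $F\in G_{L_j}$ be a Frobenius element above $v\in P_1$ at which $V_j$ is compatible with $\rho_{x_j}$, and let $(g,B)$ be its image in $H_j$. Taking $\sigma=\sigma_{i,v}\notin\cA$ and $A=\tau_{i,v}(x_{j*}F)$, we see that $g\in T$ or $(g,B)\in\cB$. Thus
\[
d_j(P_1)\le[L_j:K]\,\epsilon+\mu_{H_j}(\cB).
\]
By \eqref{eq:limit}, it suffices to prove that $\mu_H(\cB)=0$.

The group $H$ has open image in $\Pi/\Inn\Delta$. So for almost every $(g,B)\in H$, the element $g$ fixes finitely many classes, by Theorem~\ref{thm:fixed}(i). Fix such a pair. By Fubini's theorem it is enough to show that $(\Inn\delta\cdot g,B)\in\cB$ only for a null set of $\delta\in D_0$. Fix one of the finitely many $\sigma\notin\cA$ fixed by $g$, and write $\sigma\circ g=A\sigma A^{-1}$. The intertwiners for $\Inn\delta\cdot g$ are the scalar multiples of $\sigma(\delta)A$. If this class witnesses membership in $\cB$, then all ratios of eigenvalues of $\sigma(\delta)A$ lie in the finite set of ratios of eigenvalues of $B$.

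This is a Zariski closed condition on the Zariski closure $G_0$ of $\sigma(D_0)$. By Lemma~\ref{lem:zero}(ii), we need only show that it fails somewhere on $G_0$. The Zariski closure of $\sigma(D)$ is connected, irreducible and of determinant one, hence semisimple. The group $G_0$ is a connected normal subgroup of it, and is nontrivial because $\sigma\notin\cA$. It is normalized by $A$, since $gD_0=D_0$. Choose $u\in G_0$ such that $uA$ normalizes a Borel subgroup of $G_0$ and a maximal torus in it. Then $uA$ commutes with the sum of the positive coroots $\nu\colon\mathbb G_m\to G_0$. As $\nu$ is nontrivial and of determinant one, it has two different weights. So some ratio of eigenvalues of $\nu(t)uA$ takes infinitely many values as $t$ varies. This completes Step 3.

\emph{Step 4: identification of the companion.} Let $v\notin P_1$, and let $\sigma_i$ be the chosen representative of $\sigma_{i,v}$. By Schur's lemma, on $X'_v$ we have
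\[
\tau_{i,v}\cong\tilde\sigma_i\otimes\psi'\otimes\eta_i
\]
for a geometrically trivial character $\eta_i$. Here we discard the finitely many $v$ where $X'$, $\tilde\sigma_i$ or $\psi'$ has bad reduction. Comparing determinants shows that $\zeta_i=\eta_i(\Frob_v)$ satisfies $\zeta_i^{rr_i}=1$. Call $(\sigma_i,\zeta_i)_i$ the \emph{label} of $v$. There are finitely many labels.

Outside a density zero set, the Frobenius classes in $H_j$ above the primes with a given label satisfy the closed condition
\begin{equation}\label{eq:label}
\det(t-B)=\prod_i\det\bigl(t-\zeta_i\chi(B)\tilde\sigma_i(g)\bigr).
\end{equation}
If \eqref{eq:label} defines a null subset of $H$, the primes with that label form a negligible set. Otherwise \eqref{eq:label} holds on all of $H$ by Lemma~\ref{lem:zero}(ii), because $B$, $\chi$ and the $\tilde\sigma_i$ are trivial modulo $\ell'^2$. Evaluating at the identity then gives $\zeta_i=1$ for all $i$.

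At least one label is of this second kind. For any two such labels, \eqref{eq:label} shows that the sums $\bigoplus_i\sigma_i$ have the same character on $D$. By ($*$), the $\sigma_i$ agree up to order. Consequently all these labels give the same sheaf
\[
\cE'=\psi'\otimes\bigoplus_i\tilde\sigma_i
\]
on $X'$. The set $P$ of $v$ such that $\cE'$ is not compatible with $\cE$ on $X'_v$ is therefore negligible.

\emph{Step 5: from negligible to density zero.} Let $N_j$ be the Galois closure of $L_j/K'$, and let $n$ bound the degrees $[N_j:K']$. Choose a field $K''\supset K'$ that is maximal among those contained in infinitely many $N_j$, and keep only these $j$. Any finite extension of $K''$ meets almost all $N_j$ in $K''$. So for each $k$ we can find $k$ arbitrarily large indices $j$ whose fields $N_j$ are linearly disjoint over $K''$.

The primes of $K''$ that split completely in none of these fields have density at most $(1-1/n)^k$. Those above $P$ that split completely in $N_j$ have upper density at most $n\,d_j(P)$. Letting first the indices and then $k$ grow, we see that the primes of $K''$ above $P$ have density zero. Thus $\cE'$ is a weak companion on $X'\otimes_{K'}K''$.
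\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
(i) A potential companion of $\cE$ restricts to one of each fiber. For the converse, consider the small quotient of the original $\pi_1(X_K)$ defined by $\Pi$, and let $Y$ be its Frattini cover. Let $x$ be inert in $Y$. Choose a finite extension $L$ of $k(x)$ over which $\rho_x$ has a weak companion and $x$ lifts to the cover of Lemma~\ref{lem:normal}. Then $G_L$ has open image in $\Pi$, so $D$ is open in $\Delta$. The constant sequence is general by Lemma~\ref{lem:zero}(ii), and Proposition~\ref{prop:key} applies.

(ii) Lift the given points to distinct points $x_j$ of bounded degree on the cover of Lemma~\ref{lem:normal}, say $[L_j:K]\le d$. Pass to a subsequence whose images in $\Pi$ converge to some $\Pi_\infty$. If $U\supset\Pi_\infty$ is an open subgroup of $\Pi$, almost all $x_j$ lift to $L_j$-points of the corresponding cover. By the theorem of Faltings and Frey \cite{Fr}, that cover has geometric gonality at most $2d$. The groups $\Inn^{-1}(U)$ have intersection $D$. Hence every open subgroup of $\Delta$ containing $D$ defines a cover of $X_{\overline K}$ of gonality at most $2d$.

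We use the following geometric theorem of Cadoret and Tamagawa \cite{CT}. Let the fundamental group of a curve over an algebraically closed field of characteristic zero surject onto a compact $\ell'$-adic linear group $J$ with perfect Lie algebra. If $J'\subset J$ is closed and not open, then the covers given by the open subgroups containing $J'$ have unbounded gonality.

Take $J=(\sigma\oplus\sigma')(\Delta)$ with $\sigma,\sigma'\in\cI$. Its Lie algebra acts absolutely irreducibly and tracelessly on both summands, so its radical is zero. The theorem shows that $(\sigma\oplus\sigma')(D)$ is open in $J$, hence Zariski dense. So $(x_j)$ is general, and Proposition~\ref{prop:key} applies.
\end{proof}

\section{Proofs of Theorems~\ref{thm:exact} and \ref{thm:main}}\label{sec:main}

We return to the original $X$ and drop the irreducibility assumption. As in \cite[\S2]{Sh}, points are supplied by the theorem of Moret-Bailly \cite{MB}: a smooth geometrically connected variety over a number field has a point, over some finite extension, with prescribed types at any finite set of places. A preliminary base change lets us prescribe a non-Galois completion as well.

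\begin{lem}\label{lem:approx}
Let types be prescribed at a finite set $S$ of places of $K$. Let $u\notin S$ be a finite place, $k/K_u$ a finite extension, $\Omega\subset X_K(k)$ nonempty and open, and $Y\to X_K$ a cover. There are a number field $L$ with $K\subset L\subset k$, dense in $k$, and a point $x\in X_K(L)\cap\Omega$ that is inert in $Y$ and has the prescribed types. If $K$ is totally real and $S$ consists of finite places, we can take $L$ imaginary CM.
\end{lem}

\begin{proof}
We may assume that $X_K$ is affine and $Y$ is Galois. By Chebotarev's theorem for schemes, each conjugacy class of its Galois group is the Frobenius class of a point of $X_v(k(v))$ for infinitely many $v$. For each class add a new such $v\neq u$ of good reduction to $S$, with $k_v=K_v$ and with $\Omega_v$ the residue disc. A subgroup that meets every conjugacy class is the whole group, so any point of these types is inert.

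By weak approximation and Krasner's lemma, there is an extension $K_1/K$, split at $S$ and at all real places, with $K_1\otimes_KK_u=k$. Apply Moret-Bailly's theorem over $K_1$, with the given types above $S$ and the type $(k,\Omega)$ above $u$.

For the last claim, choose a totally imaginary quadratic extension $F/K_1$ that is split above $S\cup\{u\}$. At these places the Weil restriction of $X_F$ to $K_1$ becomes $X\times X$, and it has points at all real places. Apply the theorem to it, with the products of the given open sets and with $k_v=\mathbb R$ at the real places. This gives a point over a totally real field $L^+$. Take $L=L^+F$.
\end{proof}

\begin{prop}\label{prop:glue}
Let $\cE$ have bounded degree. Suppose that every cover of $X_K$ has an inert point $x$ for which $\rho_x$ has a weak companion. Then there are a $\Qb_{\ell'}$-sheaf $\theta$ on $X_K$ and a cover $Y_0$ such that, for every $x$ inert in $Y_0$, any semisimple weak companion of $\rho_x$ is isomorphic to the fiber of $\theta$ at $x$.
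\end{prop}

\begin{proof}
Let $\pi(n)$ be the common kernel of the reductions modulo $\ell'^n$ of all continuous representations $\pi\to\GL_r(\cO)$. It is open and characteristic in $\pi$. With $N=\bigcap_n\pi(n)$, the group $\pi/N$ is almost pro-$\ell'$. Fix $x_0\in X(L_0)$ with a weak companion $V_0$ over $\cO$, and let $J$ be the kernel of $G_{L_0}\to\Aut(\pi/N)\times\GL_r(\cO)$. The subgroup $N\cdot x_{0*}(J)$ defines a small quotient of $\pi_1(X_{L_0})$, by specialization. Let $\Phi$ be the resulting small quotient of $\pi_1(X_K)$, and let $Y_0$ be its Frattini cover.

Let $x\in X(L)$ be inert in $Y_0$, with semisimple weak companion $V$. We first show, following \cite[\S4]{Dr}, that $V$ factors through $\Phi$. The open subgroup $W_n=\pi(n)\cdot x_{0*}\ker(V_0\bmod\ell'^n)$ contains the kernel of $\pi_1(X_K)\to\Phi$. Let $F\in x_*^{-1}(W_n)$ be a Frobenius element at a degree one prime above $v$. Outside a density zero set, the matrices
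\[
V(F),\quad\tau_v(x_*F),\quad\tau_v(x_{0*}F),\quad V_0(F),\quad 1
\]
have the same characteristic polynomial modulo $\ell'^n$. By Chebotarev's theorem, the kernel of $G_L\to\Phi$ acts unipotently on $V$. It is normal and $V$ is semisimple, so it acts trivially. As $G_L$ surjects onto $\Phi$, we get a semisimple representation $\theta^x$ of $\Phi$ with $V=\theta^x\circ x_*$.

It remains to show that $\theta^x$ is independent of $x$. Map $\pi_1(X_L)$ to $\Phi\times\Phi$ by the natural map in the first factor, and through $G_L$ and $x_*$ in the second. The image is a small quotient and contains the diagonal. Let $Y_x\to X_L\to X_K$ be its Frattini cover. Suppose that $x'\in X(L')$ is inert in $Y_x$ and $Y_0$, and that $\rho_{x'}$ has a weak companion. Then the image of $(x'_*,x_*)\colon G_{LL'}\to\Phi\times\Phi$ contains the diagonal.

Given $g\in\Phi$, we can therefore choose a Frobenius element $F\in G_{LL'}$ above some $v$, at which both weak companions are compatible, such that $x_*F$ and $x'_*F$ are arbitrarily close to $g$ in $\Phi$. These two elements differ by an element of $\pi$. The kernel of $\pi\to\Phi$ lies in $N$, so we can arrange that the difference lies in any given $\pi(n)$. Then $\tau_v(x_*F)\equiv\tau_v(x'_*F)\bmod\ell'^n$. In the limit, $\tr\theta^x(g)=\tr\theta^{x'}(g)$, so $\theta^x\cong\theta^{x'}$. Two arbitrary points $x_1,x_2$ are compared with a third one, chosen inert in a cover dominating $Y_0$, $Y_{x_1}$ and $Y_{x_2}$.
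\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Necessity follows from Lemma~\ref{lem:approx}. For sufficiency, take $\theta$ and $Y_0$ from Proposition~\ref{prop:glue}. The sheaf $\theta$ is lisse on some $X[1/m]$.

Let $y\in X$ be a closed point and $l\subset T_yX$ a line. As $X$ is regular and flat over $\Z$, the ring $\widehat\cO_{X,y}$ has a regular one-dimensional quotient of characteristic zero tangent to $l$ \cite[Lemma A.6]{Dr}. It is the ring of integers of a $p$-adic field $k$. Let $\Omega$ consist of the $\cO_k$-points congruent to this one modulo the square of the maximal ideal. The hypothesis, applied to $Y_0$ and $\Omega$, gives a regular horizontal curve through $y$, tangent to $l$, with residue field $k(y)$ there. By Proposition~\ref{prop:glue}, the pullback of $\theta$ to this curve is unramified at that point and has Frobenius polynomial $\iota f_y$.

If $\theta$ were ramified along a divisor of $X$, then by \cite[Corollary 5.2]{Dr} there would be a pair $(y,l)$ such that $\theta$ is ramified on every such curve. So $\theta$ extends to $X$ by Zariski--Nagata purity. The same curves show that its polynomial at each $y$ is $\iota f_y$.
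\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Invert $\ell'$. We verify the criterion of Theorem~\ref{thm:exact}. All local conditions below are nonempty and open, so they meet any dense open subscheme. If $X$ is not separated, we can thus argue on each affine open; the resulting semisimple companions glue by Chebotarev's theorem.

Let $Y$, $k$, $\Omega$ be given. Shrink $\Omega$ so that its points induce a single embedding $K\to k$, and enlarge $Y$ so that it trivializes $\overline\rho$ and the mod $\ell$ cyclotomic character. Inert points then inherit the hypotheses on the residual image.

(A) At each real place prescribe $k_v=\mathbb R$ and the connected component of the point in (A2). Lemma~\ref{lem:approx} gives an admissible inert point $x\in\Omega$ over a totally real field. The representation $\rho_x$ is symplectic with totally odd multiplier or orthogonal with totally even multiplier, potentially diagonalizable, regular, and residually irreducible over $L(\zeta_\ell)$, with $\ell\ge2(r+1)$. By \cite[Theorem C]{BLGGT}, it belongs to a strictly pure compatible system. The member given by $\iota$ is unramified and compatible with $\rho_x$ at every place prime to $\ell\ell'$ where $\rho_x$ is unramified. This includes the place defined by $k$.

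(B) By (B2) and Chebotarev's theorem, there are infinitely many primes $q$ that split in $K$ and such that each $X_v$, $v\mid q$, has a smooth rational point at which $\overline\rho$ is generic \cite[Definition 4.3.1]{ACC}. Fix one that is prime to $\ell$ and to the residue characteristic of $k$, and prescribe the residue discs of these points, with $k_v=K_v$. Lemma~\ref{lem:approx} gives an admissible inert $x\in\Omega$ over an imaginary CM field $L$, with $\overline\rho_x$ decomposed generic.

Conditions (B1) and (B2) now supply the hypotheses of Qian's theorem \cite[Theorem 1.4]{Qi}. It states that $\rho_x$ becomes automorphic over a Galois CM extension $L'/L$, which may be taken linearly disjoint from any given finite extension. Choose $L'$ so that $x$ stays inert. Replace $L$ by the decomposition field in $L'$ of a place above the one defined by $k$. Then $L$ is still dense in $k$, and $L'/L$ is solvable. Since $\rho_x|_{G_{L'}}$ is irreducible, solvable descent \cite[Proposition 6.5.13]{ACC} shows that $\rho_x$ is attached to a regular algebraic cuspidal representation of $\GL_r$ over $L$.

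Let $V$ be the $\ell'$-adic representation attached to it by \cite{HLTT}, using an identification with $\mathbb C$ compatible with $\iota$. It is a weak companion of $\rho_x$. At the place $w$ defined by $k$, both representations satisfy local-global compatibility up to semisimplification \cite{Va}. Hence inertia at $w$ acts unipotently on $V$, and the Frobenius eigenvalues are the images under $\iota$ of those of $\rho_x$. A nonzero monodromy operator would give two eigenvalues with ratio $\#k(w)$, contrary to (B3). So $V$ is unramified and compatible at $w$.
\end{proof}

To recover \cite[Theorem 4.1]{Sh} from case (A), take any $k_v$ over which $X_K$ has a point, and $\Omega_v=X_K(k_v)$. In the situation of \cite[Theorem 1.3]{Sh}, one can take $k_v$ unramified over $\Q_\ell$, and (A1) then follows from \cite[Lemma 1.4.3]{BLGGT}.

\end{document}
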